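# Avalanche Mixing in Convex Drums of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

PACS. 45.70.Mg – Granular flow: mixing, segregation and stratification.
PACS. 45.70.Ht – Avalanches.
PACS. 02.50.Ga – Markov processes.

**Abstract.** – We extend the geometrical theory of avalanche mixing from the circular drum to convex drums of any shape. We prove that the mixing time is infinite in exactly one case: the drum is half filled and has a centre of symmetry. All centrally symmetric drums, polygons included, obey the same critical law with the same amplitude. The shape enters only the next term, which we calculate. In a smooth drum the mixing time at low and high filling is fixed by the affine perimeter, so that ellipses are the fastest mixers in the first limit and the slowest in the second. For the square and many other polygons, the power-law divergence at high filling is replaced by a squared logarithm.

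Metcalfe *et al.* [1] showed that the mixing of dyed grains in a slowly turning flat drum is governed mainly by geometry. For a circular drum, Peratt and Yorke [2] and Dorogovtsev [3] developed this observation into a theory. In [3] the mixing time $\tau$ at filling fraction $v$ is obtained from a root of a scalar transcendental equation, and near half filling

$$\tau^{-1}\simeq\frac{16\delta^2}{\pi}\Big[\ln\frac1{|\delta|}-\frac52\Big],\qquad \delta=\frac\pi2\Big(v-\frac12\Big).\tag{1}$$

Finite avalanches were later included for the half-filled circle [4]. Other shapes have been studied by experiment and simulation [1,5] and through the kinematics of a deterministic surface flow [6,7]. However, we know of no formula or bound for their avalanche mixing time. The obstacle is that the scalar equation depends on rotational symmetry.

Here we remove that restriction. We determine exactly which convex drums fail to mix. We then find the asymptotics of $\tau$, with constants, at low filling (eq. (7)), at high filling (eqs. (11) and (12)) and near half filling (eq. (16)). For the circle, eqs. (7), (11) and (16) reduce to the formulae of [3]. The sign $\simeq$ means that a ratio tends to 1, and constants $C$ may depend on the drum.

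Let the drum be a plane convex body $K$ of area $\pi$. We work in its frame and use the rotation angle $t$ as time. Put $e(t)=(\cos t,\sin t)$ and $n(t)=e(t+\pi/2)$. The material occupies the points $x\in K$ at which $g_x(t)=h(t)-x\cdot n(t)$ is positive, where $h$ is chosen to make their area $\pi v$. The free surface is a chord with midpoint $m(t)$ and half-length $L(t)$. Both are Lipschitz in $t$ and continuous in $v$.

Conservation of area gives Dupin's relation $h'=-m\cdot e$, so $g_x'=r$ at the point $x=m+re$. The half-chord $r<0$ is therefore being emptied and the half-chord $r>0$ is being filled, with area flux $|r|\,dr\,dt$. The relative position $\sigma=|r|/L$ of a departing or arriving grain has probability density $2\sigma$.

As in [3], we assume that avalanches are infinitesimal and mix their contents completely. Everything deposited at one moment then has the same concentration $c$ of black grains, namely the average over the material being removed. The core, which consists of the points that are never uncovered, is left out of consideration. On the rest of the material one turn acts linearly on the concentration $\rho(x)$. We define $e^{-2\pi/\tau}$ as the spectral radius of this map on square-integrable functions of zero mean.

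To derive the equation of motion, introduce the flux clock $da=L^2dt$. It measures twice the area that has passed through the avalanches, and one turn lasts $\Lambda=\oint L^2dt$. Call a *stay* a point $x$ together with a maximal interval $(b,a)$ on which $g_x>0$, and weight the stays by twice the area. Then $0<a-b<\Lambda$, and both $a$ and $b$ are distributed with unit density. If $P(a,db)$ is the law of $b$ given $a$, then after the first turn

$$c(a)=\int P(a,db)\,c(b).\tag{2}$$

When the chords at $a$ and $b$ are distinct and make an angle $\psi$, the point $x$ is their intersection, and $dx=|rr'|\,dt\,dt'/|\sin\psi|$. Here primes refer to the second chord. On the pairs $(b,a)$ that bound a stay, $P$ thus has the density

$$p=\frac{2\sigma\sigma'}{LL'|\sin\psi|}.\tag{3}$$

The clock, the kernel and $\tau$ are invariant under area-preserving affine maps of the drum.

The kernel is periodic, but in general it is not a convolution. We substitute $c=e^{za}f$ with $f$ periodic, and consider the operator

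$$P_zf(a)=\int P(a,db)\,e^{-z(a-b)}f(b)$$

on $L^2$ of a period. Write eq. (2) as $c_j=Vc_j+Bc_{j-1}$, where $c_j$ is the restriction of $c$ to turn $j$. A stay shorter than $\eta$ has $\sigma,\sigma'=O(\eta)$, so $\|P_z\|\to0$ as $z\to+\infty$. After conjugation by $e^{za}$ the operator $V$ is dominated by $P_z$, so its spectral radius is zero. Hence $c_j=Uc_{j-1}$ with $U=(1-V)^{-1}B$, and

$$\lambda-U=\lambda(1-V)^{-1}(1-V-B/\lambda).$$

For $\lambda=e^{\Lambda z}$ the last factor is conjugate to $1-P_z$.

The function $c$ during a turn determines $\rho$ at the end of that turn, and this determines $c$ during the next. The one-turn maps for $c$ and $\rho$ are therefore products of the same two bounded operators in opposite orders, and they have the same nonzero spectrum. Whenever $\tau$ is finite,

$$\tau^{-1}=\frac{\Lambda}{2\pi}\inf\{-\mathrm{Re}\,z:\ \mathrm{Re}\,z<0,\ 1-P_z\text{ is not invertible}\}.\tag{4}$$

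If $P$ has period $\Lambda/2$, we may restrict $f$ to this shorter period, because antiperiodic functions correspond to an imaginary shift of $z$.

We first decide when the drum mixes at all. *The mixing time is infinite if and only if $K$ is centrally symmetric and $v=1/2$. Apart from this case, $\tau$ is locally bounded in $v\in(0,1)$.* In the exceptional case all chords pass through the centre and $c(t)=c(t-\pi)$, as was noticed for the circle and the square in [1,5]. Fix any other $K$ and $v$, and use $t$ as the clock.

For $s\notin t+\pi\mathbb Z$, the intersection $x$ of the surface lines at $s$ and $t$ is a $C^1$ function of $s$. Its derivative vanishes exactly when $g_x'(s)=0$. By Sard's theorem, all zeros of $g_x$ are simple for almost every $\sigma$ on the half-chord being emptied. Near such a $\sigma$, the deposition time $s$ is a $C^1$ function of $\sigma$, and it depends continuously on $(v,t)$ in the $C^1$ sense. Moreover $\partial s/\partial\sigma\ne0$ unless $s=t-\pi$, which requires $v=1/2$.

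So $P(t,\cdot)$ is a density plus an atom of some weight $q(t)$ at $t-\pi$. If $(v_j,t_j)\to(v,t)$, the corresponding laws split into two parts. One converges to the density in total variation, and the other converges weakly to the atom.

We have $q(t)q(t-\pi)<1$. Only $v=1/2$ needs checking. If all the lines passed through $m(t)$, Dupin's relation would make this point the midpoint of every chord, and so a centre of $K$. Hence the intersections of the line at $t$ with the other lines fill a nondegenerate interval whose closure contains $m(t)$. The stays at these points are shorter than $\pi$. They occupy a positive length of at least one of the two half-chords, which are emptied at $t$ and at $t-\pi$.

Since $U$ is positive and $U1=1$, the oscillation of $c$ over a turn never increases. We claim that a fixed number of turns halves it, for all fillings near $v$. Otherwise there are $v_j\to v$ and solutions $0\le c^{(j)}\le1$ whose oscillation exceeds $1/2$ on each of the first $2j$ turns. The integral $\int\rho^2dx\le\pi$ decreases at a rate equal to $L^2/2$ times the variance of $c^{(j)}$ under $P(t,\cdot)$. Between turns $j$ and $2j$ we can therefore find two consecutive turns on which the integrated variance is $O(1/j)$. Shift them to $[0,4\pi]$.

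Let $E(t)$ be the supremum of $\limsup|c^{(j)}(t_j)-c^{(j)}(t_j')|$ over all sequences $t_j,t_j'\to t$. The splitting of the laws gives $E(t)\le q(t)E(t-\pi)$. Since $E\le1$ and $q$ is periodic, iteration gives $E=0$. A subsequence therefore converges locally uniformly to a continuous solution $c$. Its variance under $P(t,\cdot)$ is continuous in $t$, and so vanishes throughout $[0,4\pi]$.

For $t\in[2\pi,4\pi]$, either $q(t)<1$, or else $c(t)=c(t-\pi)$ and $q(t-\pi)<1$. In both cases $c$ takes the value $c(t)$ on a set of positive measure. There are only countably many such values, so the continuous function $c$ is constant on this turn. This contradicts the lower bound on its oscillation.

Thus $\rho$ converges exponentially in the maximum norm. The evolution is a contraction in $L^1$, so interpolation gives exponential convergence in $L^2$, uniformly for fillings near $v$. This proves the statement. In particular, a drum without a centre of symmetry, such as a triangle, has no critical filling in $(0,1)$.

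For the asymptotic results we need some geometry. Call the smaller of the two parts of $K$ cut off by the chord the *cap*. Its area is $A=\pi\min(v,1-v)$. Let $\alpha,\alpha'$ be its angles at the ends of the chord. The ends move across the line at speed $L$ while remaining on the wall. The midpoint therefore moves along the line with the signed speed

$$\tfrac12L(\cot\alpha+\cot\alpha').\tag{5}$$

Suppose that $\alpha+\alpha'\le\pi$ at all times, as will be true in every case below. Then $m$ runs round the boundary of a convex set $F$, the floating body [8], and the chords lie on its supporting lines.

Each point outside $F$ then belongs to the cap during exactly one interval per turn, of flux duration $\Delta$. We have $a-b=\Delta$ for $v<1/2$ and $a-b=\Lambda-\Delta$ for $v>1/2$. Also $\Lambda=2|K\setminus F|$ and $\langle\Delta\rangle=2A$, where brackets denote the average over all stays in a period. Since $m\in F$, the duration $\Delta$ increases with $\sigma$. Given either end of the interval, the probability that $\Delta<y$ is therefore $\min(1,\sigma^2)$, where $\sigma$ locates the intersection with the line at flux distance $y$.

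Call the drum *smooth* if its wall is $C^2$ with positive curvature $\kappa$, and let $A\to0$. Uniformly along the wall, $A\simeq\frac23\kappa L^3$ and $\alpha\simeq\alpha'\simeq\kappa L$, so the speed (5) tends to $1/\kappa$. Two chords at a small angle $\psi$ meet at distance $\simeq\psi/2\kappa$ from both midpoints. Consequently

$$\Delta\simeq3A\sigma\simeq3A\sigma',\qquad \Lambda\simeq2\pi\omega\Big(\frac{3A}2\Big)^{2/3},\qquad \omega=\frac1{2\pi}\oint\kappa^{1/3}ds .\tag{6}$$

Here $2\pi\omega$ is the affine perimeter. Blaschke's inequality [8], $(\oint\kappa^{1/3}ds)^3\le8\pi^2|K|$, gives $\omega\le1$, with equality only for ellipses.

By eq. (3), the density of $y=\Delta/3A$, given either end, tends to $2y$ on $[0,1]$. The convergence holds in total variation and uniformly on compact subsets of $(0,1)$, and it is uniform in the position of the end. The support eventually lies in $[0,2]$.

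Consider low filling, and measure the clock in units of $3A$. Let $P^0$ be the convolution with the limiting density. Schur's test gives $\|P_z-P_z^0\|\to0$ uniformly in every vertical strip. The operator $P^0_z$ is diagonal in the Fourier basis. Its entries are values of $\phi(z)=\int_0^12ye^{-zy}dy$ on the vertical line through $z$.

The entire function $1-\phi$ has exponential type, has a simple zero at $0$, and tends to 1 as $z\to+\infty$. By Hadamard's theorem it has other zeros. They lie in $\mathrm{Re}\,z<0$, with finitely many in each vertical strip. Let $\lambda_0>0$ be their least distance from the imaginary axis. This is the constant given as $1.392$ in [3].

For small fixed $\eta$, $|1-\phi|$ is bounded below on the lines $\mathrm{Re}\,z=-\lambda_0\pm\eta$. For small $A$, the operator $1-P_z$ is then invertible on these lines for every convex combination of $P^0$ and $P$. Along this family $U$ varies continuously and has no spectrum on the two corresponding circles. The ranks of its spectral projections are therefore those of the convolution: there is only the simple eigenvalue 1 outside the larger circle, and there is some spectrum between the circles. Equations (4) and (6) now give, *for every smooth drum,*

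$$\tau^{-1}\simeq\frac{\lambda_0\,\omega}{2}\Big(\frac{3\pi v}{2}\Big)^{-1/3},\qquad v\to0 .\tag{7}$$

High filling and half filling need a finer argument, because the decay per turn is itself small. In both limits a stay lasts almost exactly one period of $P$. We show that the kernel may then be replaced by its average over the period.

Rescale the clock so that this period is $2\pi$. Suppose that $a-b=2\pi+\varsigma Y$, with a fixed sign $\varsigma$ and $0<Y<2\pi$. Put

$$\epsilon=\langle Y\rangle,\qquad \gamma_k=1-|\langle e^{ikY}\rangle| .$$

Let $G(a,y)$ and $G^*(b,y)$ be the probabilities that $Y>y$ given $a$ and given $b$. Let $D(y)$ be the sum of their standard deviations over the period, and put $D_0=\int D\,dy$ and $D_1=\int yD\,dy$. Define $\Theta(x)=1$ for $x\ge1$. For $x<1$, take either $\Theta(x)=x^2$ (light tails) or $\Theta(x)=x^2[1+\ln(1/x)]$ (heavy tails). Assume the following as $\epsilon\to0$.

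(a) Both $\langle Y^2\rangle$ and $\gamma_1$ are of exact order $\Theta(\epsilon)$, and $\gamma_k/\gamma_1\to k^2$ for each $k$.

(b) The law of $Y$ given $a$ is bounded below by a positive measure $\mu$ that does not depend on $a$. Its Fourier transform satisfies $\hat\mu(0)-|\hat\mu(\eta)|\ge\Theta(\epsilon|\eta|)/C$ for $|\eta|\ge1$.

(c) $D_0=o(\epsilon)$. In addition, $D_1=o(\epsilon^2)$ for light tails and $D_1=O(\epsilon^2)$ for heavy tails.

*Under these assumptions the slowest mode decays by the factor $\exp[-\gamma_1+o(\epsilon^2)]$ per period.*

The proof is a Schur-complement reduction. The singular points of $1-P_z$ are invariant under $z\to z+i$, so it is enough to find those in the rectangle $|\mathrm{Re}\,z|\le\gamma_1$, $|\mathrm{Im}\,z|\le1/2$. In the basis $e^{ika}$ the matrix of $P_z$ is

$$P_{jk}=e^{-2\pi z}\langle e^{-ila}e^{-\zeta Y}\rangle,\qquad l=j-k,\quad\zeta=\varsigma(z+ik).$$

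Let $G_l(y)$ be the Fourier coefficients of $G$, and let $l\neq0$. Since $a$ is uniformly distributed, the average above equals $-\zeta\int e^{-\zeta y}G_l\,dy$. Since $b$ is uniformly distributed, $\int e^{i\varsigma ly}G_l\,dy=0$. Subtracting, we get $|P_{jk}|\le C_k\int\min(1,|l|y)|G_l|\,dy$. The same bound holds for $P_{kj}$ with $G^*$ in place of $G$. Writing $w_{jk}=|P_{jk}|^2+|P_{kj}|^2$ and using Minkowski's inequality and Parseval's identity, we obtain

$$\sum_{j\ne k}w_{jk}\le C_kD_0^2,\qquad \sum_{j\ne k}\frac{w_{jk}}{(j-k)^2}\le C_kD_1^2 .\tag{8}$$

Next split $P$ into the convolution supplied by (b) and a positive remainder. Both marginals of the remainder have density $1-\hat\mu(0)$, so it contributes an operator of norm at most $1-\hat\mu(0)+C\gamma_1$ to $P_z$. The convolution is diagonal, with entries of modulus at most $|\hat\mu(j+\mathrm{Im}\,z)|+C\gamma_1$. Take a large fixed $k_0$. Since $\Theta(\epsilon k_0)\simeq k_0^2\Theta(\epsilon)$, the terms $C\gamma_1$ can be absorbed on the modes $|j|>k_0$. For $f$ composed of these modes,

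$$\mathrm{Re}\,\big((1-P_z)f,f\big)\ge C^{-1}\sum_j\Theta(\epsilon|j|)\,|f_j|^2 .\tag{9}$$

The block of high modes is thus invertible and can be eliminated. By eq. (9) and the Cauchy–Schwarz inequality, the elimination changes each remaining entry by at most a constant times

$$\max_{|k|\le k_0}\sum_{|j|>k_0}\frac{w_{jk}}{\Theta(\epsilon|j|)}\le C\,\frac{D_0^2+\xi^2D_1^2/\epsilon^2}{\Theta(\xi)} .\tag{10}$$

Here $\xi\in(0,1)$ is arbitrary. We split the sum at $|j|=\xi/\epsilon$, applied eq. (8), and used that $\Theta(x)$ is nondecreasing while $\Theta(x)/x^2$ is nonincreasing. By (c) the left side of (10) is $o(\epsilon^2)$. For heavy tails this follows on letting $\xi\to0$ after $\epsilon\to0$.

There remains a matrix of fixed size, analytic in $z$. Its off-diagonal entries are $O(\epsilon^2)$, and its diagonal entries are $\Phi_k+o(\epsilon^2)$, where

$$\Phi_k(z)=1-e^{-2\pi z}\langle e^{-\varsigma(z+ik)Y}\rangle=1-e^{-2\pi z}+O(\epsilon).$$

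It can be singular only for $z=O(\epsilon)$. There $\Phi_k'=2\pi+O(\epsilon)$, and $\Phi_k$ has a single zero $z_k$, which satisfies

$$(2\pi+\varsigma\epsilon)z_k=\ln\langle e^{-i\varsigma kY}\rangle+O(\epsilon\langle Y^2\rangle).$$

Hence $2\pi\,\mathrm{Re}\,z_k=-\gamma_k+o(\epsilon^2)$ and $2\pi\,\mathrm{Im}\,z_k=-\varsigma k\epsilon+o(\epsilon)$.

These zeros are separated by distances of order $\epsilon$. At any $z$, therefore, all diagonal entries except possibly one exceed $\epsilon/C$ in modulus. Eliminating them leaves a scalar equation $\Phi_k(z)=o(\epsilon^2)$. So every singular point in the rectangle lies within $o(\epsilon^2)$ of some $z_k$. By Rouché's theorem, each of the discs about $z_0$ and $z_{\pm1}$ whose radius is a small fixed multiple of $\epsilon^2$ contains exactly one singular point. The one near $z_0=0$ is the stationary solution. By (a), those near $z_{\pm1}$ decay most slowly among the rest, and the statement is proved.

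We apply it first to a nearly full smooth drum, where $Y=2\pi\Delta/\Lambda$ and $\epsilon=4\pi A/\Lambda$. The convergence established after eq. (6) gives (a) and (c) with light tails. It also gives (b), with $\mu$ a multiple of the uniform law on $A\le\Delta\le2A$. The limiting density has mean $2/3$ and variance $1/18$, so $\gamma_1\simeq\frac12\mathrm{Var}\,Y\simeq\epsilon^2/16$. Therefore, *for every smooth drum,*

$$\tau^{-1}\simeq\frac1{18\pi\omega^2}\Big(\frac{3\pi(1-v)}2\Big)^{2/3},\qquad v\to1 .\tag{11}$$

Relative to the circle, $\tau$ is multiplied by $1/\omega$ at low filling and by $\omega^2$ at high filling. Every smooth drum other than an ellipse is thus slower than the circle in the first limit and faster in the second.

Corners change the law itself. Let $K$ be a polygon with $N$ sides in which any two adjacent angles sum to at least $\pi$. This covers all centrally symmetric polygons and all regular polygons with $N\ge4$. For small $A$, a turn consists of corner stages, when the cap is a triangle, alternating with side stages, when it is a quadrilateral containing a whole side. In both, $\alpha+\alpha'\le\pi$. Put $u=a/A$.

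In suitable affine coordinates a corner is a quadrant, and the chords are $x_1e^u+x_2e^{-u}=\sqrt{2A}$. A corner stage thus lasts $\ln(1/A)+O(1)$. Two of its chords at distance $y$ in $u$ cross at $\sigma=\tanh(y/2)$, and their caps overlap in area at most $2Ae^{-y}$.

For a side stage, map the side to $[0,1]$ and stretch the perpendicular direction until the cap has area $1/2$. The drum converges locally to a half-strip. The limiting chords join

$$\begin{aligned}&(0,e^{-u})\ \text{to}\ (e^u,0)&&\text{for }u\le0,\\&(0,1-u)\ \text{to}\ (1,u)&&\text{for }0\le u\le1,\\&(1-e^{1-u},0)\ \text{to}\ (1,e^{u-1})&&\text{for }u\ge1 .\end{aligned}$$

A side stage therefore lasts $1+o(1)$, and $\Lambda\simeq NA\ln(1/A)$.

Two limiting chords at distance $y\in[3/2,2]$ cross inside the half-strip, since their ends interlace. When they lie on opposite sides of the side stage, this follows from $2e^{(1-y)/2}>1$. Their midpoints are distinct, and each chord touches $F$ only at its own midpoint, so $\sigma,\sigma'>0$. By eq. (3) and compactness, the density of $\Delta/A$ on $[3/2,2]$ is bounded below throughout the turn. This proves (b).

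An interval of length $y$, shorter than a turn, contains a subinterval of length at least $y/(N+1)-2$ within one corner stage. The points that remain in the cap throughout it thus have area at most $CAe^{-y/(N+1)}$. Averaging over the position of the interval gives $\mathrm{Prob}(\Delta>Ay)\le Ce^{-y/(N+1)}$.

For fixed $y$, the probability of this event given either end equals $\cosh^{-2}(y/2)$, except on a vanishing fraction of the turn. So $D$ tends to zero at each fixed value of $\Delta/A$. It is also at most twice the square root of the exponential bound. Dominated convergence gives (a) and (c) with light tails. The limiting law has mean 2 and second moment $\int_0^\infty2y\cosh^{-2}(y/2)\,dy=8\ln2$. We conclude that, *for these polygons,*

$$\tau\simeq\frac{N^2}{4\pi(2\ln2-1)}\,\ln^2\frac1{1-v},\qquad v\to1 .\tag{12}$$

Finally we turn to the critical point. Let $K$ be any convex body symmetric about the origin, with no smoothness assumed, and put $d=|\delta|$. The length of a chord is a concave even function of its offset from the centre. Its derivative with respect to the depth of the cap is $\cot\alpha+\cot\alpha'$, so $\alpha+\alpha'\le\pi$. This is the planar case of a theorem of Meyer and Reisner [9].

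Let $R(t)$ be the radius of $K$ in the direction $e(t)$, which is a Lipschitz function. The strip $S_a=\{|x\cdot n|\le|h|\}$ cuts area $4d$ from $K$. Hence

$$L=R\,[1+O(d)],\qquad |h|=\frac dR\,[1+O(d)],\qquad m=O(d).$$

The kernel has period $\ell=\Lambda/2=\pi-|F|=\pi+O(d^2)$, which corresponds to half a turn. On both sides of the critical point $a-b=\ell+\varsigma X$, where $\varsigma=\operatorname{sign}\delta$ and $X=\ell-\Delta$. The quantity $X$ is the length of the arc of $\mathbb R/\ell\mathbb Z$ on which $x\in S_a$. We have $Y=2\pi X/\ell$ and $\epsilon=8d+O(d^2)$.

Chords at flux distance $\ell-y$ are opposite edges of two strips. For $y$ below a small constant $y_0$, the angle $\psi$ between the strips satisfies $y=R^2\psi[1+O(y+d)]$. The edges meet at distance $(2|h|/\psi)[1+O(y+d)]$ from either midpoint. So both $\sigma$ and $\sigma'$ equal $(2d/y)[1+O(y+d)]$. Given either end of the stay,

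$$\mathrm{Prob}(X>y)=\min\Big(1,\frac{4d^2}{y^2}\Big)+O\Big(\frac{d^2}{y+d}\Big).\tag{13}$$

By monotonicity this also holds for $y_0<y<\ell$. It follows that $D_0=O(d^2\ln(1/d))$, $D_1=O(d^2)$ and $\gamma_k\simeq16k^2d^2\ln(1/d)$. Thus (a) and (c) hold with heavy tails.

By eq. (3), the density of $X$ is at least $4d^2/y^3$ on $[3d,y_0]$. Take this density as $\mu$, and use

$$\hat\mu(0)^2-|\hat\mu(\eta)|^2=\iint[1-\cos\eta(y-y')]\,d\mu(y)\,d\mu(y').$$

For small $d|\eta|$, the region $3d\le y'\le4d$, $8d\le y\le y_0/|\eta|$ contributes at least $\Theta(d|\eta|)/C$. For larger $d|\eta|$, the square $[3d,4d]^2$ contributes at least $1/C$. This proves (b), and so $\tau^{-1}=\gamma_1/\pi+o(d^2)$.

It remains to compute $\gamma_1$ to this accuracy. Let $f(a)=e^{2\pi ia/\ell}$. The integral of $f'$ over $\{a:x\in S_a\}$ has modulus $|1-e^{iY}|$ for $x\notin F$, and it vanishes for $x\in F$. Squaring and integrating over $K$ gives the exact identity

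$$1-\langle\cos Y\rangle=\frac{2\pi^2}{\ell^3}\int_0^\ell\!\!\int_0^\ell|K\cap S_a\cap S_b|\,\cos\frac{2\pi(a-b)}\ell\,da\,db .\tag{14}$$

Uniformly in $a$ and in $0<y\le\ell/2$,

$$|K\cap S_a\cap S_{a+y}|=\int_{-1}^1(2d-|s|y)_+\,ds+O(d^2).\tag{15}$$

The integral equals $4d-y$ for $y\le2d$ and $4d^2/y$ for $y\ge2d$. To verify eq. (15), first let $y\ge Cd$ with $C$ large. The strips then meet in a parallelogram inside $K$, of area $4|h_ah_{a+y}|/\sin\psi=4d^2/y+O(d^2)$. For $y\le Cd$, replace $K\cap S_a$ by a rectangle of length $2R$, at a cost $O(d^2)$. At abscissa $sR$ the width of the overlap is $(2d-|s|y)_+/R+O(d^2)$, which gives the result.

Parametrize the wall as $\Gamma(a)$, where $a$ is twice the area swept by the radius vector. For fixed $y$, the area of the parallelogram divided by $4d^2$ tends to $1/\det(\Gamma(a),\Gamma(a+y))$. Equation (15) allows dominated convergence in eq. (14) once $1/\sin y$ has been subtracted. With $J(K)$ defined by eq. (17) below,

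$$1-\langle\cos Y\rangle=24d^2+16d^2\Big[\int_{2d}^{\pi/2}\frac{\cos2y}{\sin y}\,dy+J(K)\Big]+o(d^2).$$

The integral is $\ln(1/d)-2+o(1)$. Also $\langle\sin Y\rangle\simeq8d$, so $\gamma_1=1-\langle\cos Y\rangle-32d^2+o(d^2)$. We arrive at our main formula. *For every centrally symmetric convex drum, as $\delta\to0$ from either side,*

$$\tau^{-1}=\frac{16\delta^2}{\pi}\Big[\ln\frac1{|\delta|}-\frac52+J(K)+o(1)\Big],\tag{16}$$

$$J(K)=\int_0^{\pi/2}\Big[\frac1\pi\int_0^\pi\frac{da}{\det(\Gamma(a),\Gamma(a+y))}-\frac1{\sin y}\Big]\cos2y\,dy .\tag{17}$$

The amplitude $16/\pi$ is universal, and so is the agreement between the two sides of the critical point that was remarked on in [3]. For ellipses $J=0$, which recovers eq. (1) and proves that no other mode is slower there.

For the square, put $y=\frac\pi2(1-\cos\beta)$. The inner average in eq. (17) is then $1/y-2/\pi+2\beta/(\pi\sin\beta)$, where the last term comes from pairs of points on adjacent sides. Hence

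$$J=2-2\ln2-\gamma_{\rm E}+\mathrm{Ci}(\pi)-\int_0^{\pi/2}\beta\cos(\pi\cos\beta)\,d\beta\approx-0.0015,$$

where $\gamma_{\rm E}$ is Euler's constant and Ci is the cosine integral. The square and the circle, which differ so strongly at high filling, are almost indistinguishable near half filling.

These results hold within the model of infinitesimal, completely mixed avalanches. A finite avalanche angle generally cuts off the divergence at half filling [4]. The gain in speed in eqs. (11) and (12) concerns only the material outside the core, whose area $\Lambda/2-A$ is also smaller than in the circle. We have not obtained the low-filling law for polygons, or the high-filling law for polygons that violate the angle condition, such as the triangle.

To summarize, a convex drum has a critical filling precisely when it has a centre of symmetry, and the critical law is then given by eq. (16). At the two ends of the filling range, the mixing time of a smooth drum depends on its shape only through the affine perimeter, and ellipses are extremal. Corners can reduce the divergence at high filling from $(1-v)^{-2/3}$ to $\ln^2(1-v)$.
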